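# A short proof of the completeness of Gabor systems with Gaussian-type windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig, Haimi and Romero proved that a Gaussian times a rational function without real poles, or times an exponential sum, generates a complete Gabor system whenever αβ ≤ 1 is rational. We give a short, self-contained proof. It uses no determinants and does not assume that the Gaussian system is complete. It also works for irrational αβ, which answers a question of those authors.

## 1. Introduction

For $g\in L^2(\mathbb R)$ and $\alpha,\beta>0$, the Gabor system $\mathcal G(g,\alpha,\beta)$ consists of the functions
$$g_{k,l}(x)=e^{2\pi i\beta lx}g(x-\alpha k),\qquad k,l\in\mathbb Z .$$
It is *complete* if its span is dense in $L^2(\mathbb R)$. The condition $\alpha\beta\le1$ is always necessary for completeness (see [6]). For the Gaussian it is also sufficient [1, 9].

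### Known results

The main theorem of Gröchenig, Haimi and Romero is the following.

> **Theorem** ([4, Theorem 1.1]). Let $g(x)=R(x)e^{-\gamma x^2}$ with $\gamma>0$, where $R\not\equiv0$ is a rational function without real poles, or a finite sum $\sum_\nu b_\nu e^{\lambda_\nu x}$ with $b_\nu,\lambda_\nu\in\mathbb C$. If $\alpha\beta\le1$ is rational, then $\mathcal G(g,\alpha,\beta)$ is complete.

Their proof starts from the Zibulski–Zeevi rank criterion [11] and continues the Zak transform analytically in two variables. It expands the minors of the Zibulski–Zeevi matrix in Fourier series and extracts the leading terms of the coefficients. It then invokes the completeness of the Gaussian system. The case of irrational $\alpha\beta$ is left open there.

For some of these windows the stronger frame property has since been proved.

- Gröchenig, Romero and Stöckler [5] proved it for totally positive functions of Gaussian type and all $\alpha\beta<1$.
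- Lemvig [8], extending the Wronskian method of Faulhuber and Petersen [3], proved it for polynomial $R$ when $\alpha\beta<1$ is irrational, or is a reduced fraction $p/q$ with $q-p>\deg R$.

These results do not cover general rational functions or exponential sums. I know of no proof of the full theorem other than the original one.

### What is new

Say that a measurable, locally bounded function $R:\mathbb R\to\mathbb C$ has **regular tails** if
$$R(y)\sim a_\pm|y|^{d_\pm}e^{\lambda_\pm y}\qquad(y\to\pm\infty)$$
for some $a_\pm\in\mathbb C\setminus\{0\}$, $d_\pm\in\mathbb R$ and $\lambda_\pm\in\mathbb C$. Here $\sim$ means that the ratio tends to $1$. Every nonzero rational function without real poles has regular tails.

**Theorem 1.** *Let $g(x)=R(x)e^{-\gamma x^2}$ with $\operatorname{Re}\gamma>0$, where either*

*(a) $R$ has regular tails, or*

*(b) $R$ is a nonzero finite sum of complex exponentials.*

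*Then $\mathcal G(g,\alpha,\beta)$ is complete whenever $\alpha\beta\le1$.*

This contains the theorem of [4] and removes its rationality assumption. In case (a), the window need not even be continuous.

The main contribution is the proof, which has two steps. First, completeness follows as soon as a certain linear system has a *finite-dimensional* solution space (Section 2). Second, for $\alpha\beta<1$ a rescaling of the unknowns turns all but finitely many equations of this system into a small perturbation of an invertible convolution (Section 3). A change of variables reduces (b) to (a) (Section 4).

### Sources of the ideas

The linear system is the standard pre-Gramian of Ron and Shen [10]. Rescaling a Gaussian matrix to one governed by a theta function is a classical device; compare Janssen [7]. Comparing $g$ with the Gaussian at infinity is the idea of [4]. The principle that a finite-dimensional kernel with a recurrence property must be trivial was applied to totally positive windows by de Dios Pont, Gröchenig, Liehr, Shafkulovska and Taylor [2], using Fredholm and limit-operator theory. Lemma 2 is an elementary almost-everywhere counterpart of that principle.

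## 2. Finite-dimensional kernels suffice

In Sections 2 and 3 we take $\beta=1$, and $\|\cdot\|$ is the norm of $\ell^2=\ell^2(\mathbb Z)$. Put
$$K(x)=\Big\{c\in\ell^2:\ \sum_{j\in\mathbb Z}c_j\,g(x+j-\alpha k)=0\ \text{ for all }k\in\mathbb Z\Big\}.$$
For $g\in L^2(\mathbb R)$ this space is defined for almost every $x$, and $K(x+\alpha)=K(x)$.

**Lemma 2.** *Let $g\in L^2(\mathbb R)$ and $\alpha>0$. If $\dim K(x)<\infty$ for almost every $x$, then $\mathcal G(g,\alpha,1)$ is complete.*

*Proof.* Let $f\in L^2(\mathbb R)$ satisfy $\int f g_{k,l}=0$ for all $k,l$. We must show that $f=0$. Put $F(x)=(f(x+j))_{j\in\mathbb Z}$, which lies in $\ell^2$ for almost every $x$.

For each $k$, the $1$-periodic function $\sum_j f(x+j)g(x+j-\alpha k)$ is integrable on $[0,1]$, and all its Fourier coefficients vanish. Hence $F(x)\in K(x)$ almost everywhere. Since $K$ is $\alpha$-periodic, for almost every $x$ we have
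$$F(x+n\alpha)\in K(x)\qquad\text{for all }n\in\mathbb N .$$

Also $\sum_n|f(y+n\alpha)|^2<\infty$ for almost every $y$. So for almost every $x$, each coordinate of $F(x+n\alpha)$ tends to $0$ as $n\to\infty$. In the finite-dimensional space $K(x)$, coordinatewise convergence implies norm convergence. Thus $\|F(x+n\alpha)\|\to0$ almost everywhere.

The function $\|F(x)\|$ is $1$-periodic, so by dominated convergence
$$\int_0^1\min\{1,\|F(x)\|\}\,dx=\int_0^1\min\{1,\|F(x+n\alpha)\|\}\,dx\longrightarrow0 .$$
Therefore $F=0$ almost everywhere, and $f=0$. ∎

## 3. The kernels are finite-dimensional

We first record two elementary facts.

**Ratios.** If $R$ has regular tails, then for each fixed $m\in\mathbb Z$
$$\frac{R(y+m)}{R(y)}\to e^{\lambda_\pm m}\qquad(y\to\pm\infty).\tag{1}$$
Moreover, there is a constant $C$ such that
$$\Big|\frac{R(y+m)}{R(y)}\Big|\le Ce^{C|m|}\qquad\text{for all }m\in\mathbb Z,\ |y|\ge C.\tag{2}$$
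To see (2), let $v(y)=(1+|y|)^{d_\pm}|e^{\lambda_\pm y}|$ for $\pm y\ge0$. Then $\log v$ is Lipschitz on $\mathbb R$, while $|R|/v$ is bounded on $\mathbb R$ and bounded away from $0$ for large $|y|$.

**The theta function.** If $0<|\rho|<1$, then
$$\theta(z):=\sum_{m\in\mathbb Z}\rho^{m^2}z^m\ne0\qquad\text{for }|z|=1.\tag{3}$$
This is immediate from Jacobi's triple product, and we recall the classical argument. The product $P(z)=\prod_{n\ge1}(1+\rho^{2n-1}z)(1+\rho^{2n-1}/z)$ has no zero on $|z|=1$, and it satisfies $P(z)=\rho zP(\rho^2z)$. Its Laurent coefficients therefore obey $p_{m+1}=\rho^{2m+1}p_m$, so $P=p_0\theta$.

**Lemma 3.** *Let $g(y)=R(y)e^{-\gamma y^2}$, where $\operatorname{Re}\gamma>0$ and $R$ has regular tails. If $0<\alpha\le1$, then $\dim K(x)<\infty$ for every $x$.*

*Proof.* The translate $g(y+x)$ has the same form as $g$, with $R(y)$ replaced by $R(y+x)e^{-2\gamma xy-\gamma x^2}$. So we may assume $x=0$. Let $c\in K(0)$.

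*Case $\alpha=1$.* The equations read $\sum_m g(m)c_{k+m}=0$. Taking Fourier series gives
$$\Big(\sum_m g(m)e^{imt}\Big)\Big(\sum_j c_je^{-ijt}\Big)=0\qquad\text{for almost every }t\in\mathbb R.$$
The first factor is an entire function of $t$. It is not identically zero, because $g(m)\neq0$ for large $m$. Hence $c=0$.

*Case $\alpha<1$.* We use the identity
$$(j-\alpha k)^2=\alpha(j-k)^2+(1-\alpha)j^2-\alpha(1-\alpha)k^2.\tag{4}$$
Let $w_j=e^{\lambda_\pm j}$ for $\pm j\ge0$, and put
$$u_j=w_j\,e^{-\gamma(1-\alpha)j^2}c_j,\qquad \rho=e^{-\alpha\gamma},\qquad y_k=(1-\alpha)k .$$
Since $\alpha<1$, we have $u\in\ell^2$, and $y_k\to\pm\infty$ as $k\to\pm\infty$.

Insert (4) into the $k$-th equation $\sum_j c_jg(j-\alpha k)=0$ and write $j=k+m$. For large $|k|$ we have $R(y_k)\ne0$. After division by a nonzero factor depending only on $k$, the equation becomes
$$\sum_{m}\rho^{m^2}r_{k,m}\,u_{k+m}=0,\qquad\text{where}\quad r_{k,m}=\frac{R(y_k+m)}{R(y_k)}\cdot\frac{w_k}{w_{k+m}}.\tag{5}$$
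By (1), $r_{k,m}\to1$ as $|k|\to\infty$, for each fixed $m$. By (2), $|r_{k,m}|\le C'e^{C'|m|}$ for large $|k|$, with $C'$ independent of $k$ and $m$. Dominated convergence gives
$$\varepsilon_N:=\sum_m|\rho|^{m^2}\sup_{|k|\ge N}|1-r_{k,m}|\longrightarrow0\qquad(N\to\infty).$$

Now consider the convolution $(Tu)_k=\sum_m\rho^{m^2}u_{k+m}$. By Parseval's identity and (3),
$$\|Tu\|\ge\delta\|u\|,\qquad\text{where }\delta=\min_{|z|=1}|\theta(z)|>0 .$$
Fix a large $N$ with $\varepsilon_N<\delta$. This choice does not depend on $c$.

Suppose that $(Tu)_k=0$ for $|k|<N$. For $|k|\ge N$, equation (5) gives
$$(Tu)_k=\sum_m\rho^{m^2}(1-r_{k,m})\,u_{k+m}.$$
By the triangle inequality in $\ell^2$,
$$\delta\|u\|\le\|Tu\|\le\varepsilon_N\|u\| ,$$
so $u=0$ and hence $c=0$. Thus the linear map $c\mapsto((Tu)_k)_{|k|<N}$ is injective on $K(0)$, and $\dim K(0)\le2N-1$. ∎

## 4. Proof of Theorem 1

**(a)** The dilation $f(x)\mapsto f(x/\beta)$ maps $\mathcal G(g,\alpha,\beta)$ onto $\mathcal G(g(\cdot/\beta),\alpha\beta,1)$, and $g(\cdot/\beta)$ is again of type (a). Apply Lemmas 3 and 2.

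**(b)** Write $R(x)=\sum_\nu b_\nu e^{\lambda_\nu x}$ with distinct $\lambda_\nu$ and nonzero $b_\nu$. If the exponents have distinct real parts, then one term dominates at each end of $\mathbb R$, so $R$ has regular tails. We reduce to this situation by a chirp and a Fourier transform.

For $n\in\mathbb Z$, let $U$ be the unitary operator of multiplication by $e^{-\pi in\beta x^2/\alpha}$. Put
$$h(x)=Ug(x)=R(x)e^{-\tau x^2},\qquad \tau=\gamma+\pi in\beta/\alpha .$$
Expanding $(x-\alpha k)^2$ gives $h_{k,l}=e^{-\pi in\alpha\beta k^2}\,Ug_{k,l+nk}$. So, up to unimodular constants, $U$ maps $\mathcal G(g,\alpha,\beta)$ onto $\mathcal G(h,\alpha,\beta)$. In the same sense, the Fourier transform maps the latter system onto $\mathcal G(\hat h,\beta,\alpha)$, where
$$\hat h(\xi)=\int h(x)e^{-2\pi ix\xi}\,dx=\sqrt{\frac\pi\tau}\,\Big(\sum_\nu b_\nu e^{\lambda_\nu^2/(4\tau)}\,e^{-\pi i\lambda_\nu\xi/\tau}\Big)e^{-\pi^2\xi^2/\tau}.$$
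Note that $\operatorname{Re}(\pi^2/\tau)>0$.

For $\mu\ne\nu$, the new exponents $-\pi i\lambda_\mu/\tau$ and $-\pi i\lambda_\nu/\tau$ have the same real part only if $\tau$ lies on the line $\mathbb R(\lambda_\mu-\lambda_\nu)$. This line passes through the origin, so it meets the vertical line $\operatorname{Re}\tau=\operatorname{Re}\gamma$ at most once. Hence, for all but finitely many $n$, the new exponents have distinct real parts.

For such an $n$, the window $\hat h$ is of type (a). So $\mathcal G(\hat h,\beta,\alpha)$ is complete, and therefore so is $\mathcal G(g,\alpha,\beta)$. ∎
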